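\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title{\textbf{A short proof of the Banecki--Kucharz approximation theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation and standard facts}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\maketitle

\paragraph{Abstract.} Banecki and Kucharz proved that a nonsingular real algebraic variety has the approximation property exactly when it is quasi-malleable, and the approximation-interpolation property exactly when it is malleable. We give a simpler proof of both theorems, with all of their equivalent conditions. One contraction of a Euclidean ball serves both to construct quasi-sprays and to approximate maps with them. The versions for continuous maps on singular varieties come out as a step of the same proof.

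\section{Introduction and main results}

Which real algebraic varieties can replace $\R$ as the target in the Weierstrass approximation theorem, once the homotopy obstruction is set aside? Bochnak and Kucharz \cite{BoK} gave a sufficient condition by adapting Gromov's dominating sprays \cite{Gro}, and Banecki and Kucharz \cite{BaK} found a necessary and sufficient one. Subsequent work includes \cite{Ban,BiK,Kuc}. The purpose of this note is to simplify the proof given in \cite{BaK}, which is the only earlier proof known to us.

Real algebraic varieties, regular maps and algebraic vector bundles are understood as in \cite{BCR}. In particular, every variety may be taken to be an algebraic subset of some $\R^n$. Topological terms without the word ``Zariski'' are Euclidean, and \emph{smooth} means $\C^\infty$. Spaces of maps carry the weak $\C^k$ topologies, so a \emph{$\C^k$ limit} is a limit, uniform on compact sets, of maps and their derivatives of order at most $k$. We write $V\in\Omega(Y)$ if $V$ is open in $Y$ and has compact closure in $Y$. The definitions and theorems of this section are those of \cite{BaK}, except that malleability goes back to \cite{BoK}.

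\begin{definition}
Fix a nonsingular real algebraic variety $Y$.
\begin{enumerate}
\item[(1)] (GAP). We say that $Y$ has the \emph{generalized approximation property} if, whenever $X$ is a nonsingular variety, $U\subset X$ is open and $f_0:X\to Y$ is regular, each smooth map $f:U\to Y$ homotopic to $f_0|_U$ is a $\C^\infty$ limit on $U$ of regular maps $X\to Y$.
\item[(2)] (AP). The \emph{approximation property} is the same requirement for $U=X$ only.
\end{enumerate}
\end{definition}

\begin{definition}
Fix an algebraic vector bundle $E$ over a nonsingular variety $Y$, with fibers $E_y$ and zero vectors $0_y$.
\begin{enumerate}
\item[(1)] (Dominating quasi-spray). A \emph{dominating quasi-spray} on $E$ assigns to each $V\in\Omega(Y)$ a regular map $s_V:E\to Y$ and a smooth section $\tau_V$ of $E$ over $V$ such that, for all $y\in V$, the map $s_V|_{E_y}$ sends $\tau_V(y)$ to $y$ and is a submersion at $\tau_V(y)$.
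\item[(2)] (Dominating spray). A \emph{dominating spray} on $E$ is a regular map $s:E\to Y$ such that, for all $y\in Y$, the map $s|_{E_y}$ sends $0_y$ to $y$ and is a submersion at $0_y$.
\item[(3)] (Malleability). We call $Y$ \emph{quasi-malleable} if some $E$ carries a dominating quasi-spray, and \emph{malleable} if some $E$ carries a dominating spray.
\end{enumerate}
\end{definition}

\begin{theorem}[Characterization of the AP, {\cite[Theorem 1.3]{BaK}}]\label{thm:AP}
The five statements below about a nonsingular real algebraic variety $Y$ are equivalent.
\begin{enumerate}
\item[(a)] $Y$ has the GAP.
\item[(b)] $Y$ has the AP.
\item[(c)] Each smooth map $TY\to Y$ that sends every $0_y$ to $y$ is a $\C^1$ limit of regular maps.
\item[(d)] Each smooth map $Y\times\R\to Y$ that sends every $(y,0)$ to $y$ is a $\C^1$ limit of regular maps.
\item[(e)] $Y$ is quasi-malleable.
\end{enumerate}
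\end{theorem}

The companion theorem prescribes the approximating maps along a subvariety.

\begin{definition}
Fix a nonsingular real algebraic variety $Y$.
\begin{enumerate}
\item[(1)] (GAIP). We say that $Y$ has the \emph{generalized approximation-interpolation property} if, whenever $X$ is a nonsingular variety, $U\subset X$ is open, $A\subset X$ is a nonsingular Zariski closed subvariety and $f_0:X\to Y$ is regular, each smooth map $f:U\to Y$ homotopic to $f_0|_U$ relative to $U\cap A$ is a $\C^\infty$ limit on $U$ of regular maps $X\to Y$ that agree with $f_0$ on $A$.
\item[(2)] (AIP). The \emph{approximation-interpolation property} is the same requirement for $U=X$ only.
\end{enumerate}
\end{definition}

\begin{theorem}[Characterization of the AIP, {\cite[Theorem 1.6]{BaK}}]\label{thm:AIP}
The five statements below about a nonsingular real algebraic variety $Y$ are equivalent.
\begin{enumerate}
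\item[(a)] $Y$ has the GAIP.
\item[(b)] $Y$ has the AIP.
\item[(c)] Each smooth map $TY\to Y$ that sends every $0_y$ to $y$ is a $\C^1$ limit of regular maps that do the same.
\item[(d)] Each smooth map $Y\times\R\to Y$ that sends every $(y,0)$ to $y$ is a $\C^1$ limit of regular maps that do the same.
\item[(e)] $Y$ is malleable.
\end{enumerate}
\end{theorem}

In \cite{BaK}, Theorem \ref{thm:AP} rests on eight lemmas of differential topology, Lemmas 2.3--2.10. To use a quasi-spray, the authors pass to a partial spray on a subbundle, apply the inverse function theorem along a submanifold, and smooth the given homotopy. To construct one, they also use flows of vector fields and a stability statement for embeddings and their images, proved with Sard's theorem and manifolds with boundary. None of this is needed below. Flows are replaced by the tubular retraction, and the rest is removed by two observations.

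\begin{itemize}
\item Using a quasi-spray and constructing one both amount to solving $s(y,v)=z$ for $v$, with $z$ near $y$. Adding a vector normal to $Y$ at $z$ turns this into a square system in $\R^n$, and at a small solution the added vector is forced to vanish. The system is solved by a contraction given by one global formula. The estimates involved are open in the $\C^1$ topology, so stability under perturbation of $s$ needs no separate proof.
\item A homotopy only has to be followed uniformly. Once a regular map is uniformly close to a smooth map $f$, one more step approximates $f$ with all derivatives. Thus homotopies are never smoothed, and the results on continuous maps \cite[Theorems 1.12 and 1.14]{BaK} are obtained on the way.
\end{itemize}

Section \ref{sec:2} contains the contraction argument. Theorems \ref{thm:AP} and \ref{thm:AIP} are deduced from it in Sections \ref{sec:3} and \ref{sec:4}. No result of \cite{BaK} is assumed, but several ideas are borrowed. Subdividing a homotopy, approximating the vector variable of a spray, and composing sprays are Gromov's methods \cite{Gro}, used over $\R$ in \cite{BoK,BaK}. The implications from (b) to (c) and (d), the composition in Lemma \ref{lem:test}, and the Noetherian argument in Section \ref{sec:4} follow \cite{BaK}. The identity $s(y,\lambda(y,z))=z$ is implicit in \cite[Lemma 2.5]{BaK}. With $\lambda$ regular, it defines Banecki's strong dominating sprays \cite{Ban}, which he builds from retractions and uses to correct a uniform approximant. The damping $v\mapsto v/(1+|v|^2)$ is taken from Koll\'ar's appendix to \cite{BoK}. The iteration itself is the usual one from the proof of the implicit function theorem.

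\section{A computation in Euclidean space}\label{sec:2}

\begin{notation}
From now on, $Y\subset\R^n$ is a nonsingular algebraic set. Let $P_y$ be the orthogonal projection of $\R^n$ onto $T_yY$, let $Q_y=I-P_y$, and let $^*$ denote transposition. Both projections are regular in $y$, because Zariski locally $Q=J^*(JJ^*)^{-1}J$, where $J$ is the Jacobian matrix of local equations for $Y$ with independent differentials. For a smooth map $s:Y\times\R^m\to Y$, we write $\partial s(y,v):\R^m\to T_{s(y,v)}Y\subset\R^n$ for its derivative in $v$. For $V\in\Omega(Y)$ and $\varepsilon>0$, put
$$W(V,\varepsilon):=\{(y,z)\in Y\times V:\ |y-z|<\varepsilon\}.$$
Apart from calculus and the basic properties of real algebraic sets, we use three classical facts.
\begin{enumerate}
\item[(T)] (Tubular neighborhoods, \cite[Theorem 6.24 and Proposition 6.25]{Lee}). There are a smooth retraction $\rho:N\to Y$ of an open set $N\subset\R^n$ and a smooth function $\delta:Y\to(0,\infty)$ with the following property. If $y\in Y$ and $|u|<\delta(y)$, then $y+u\in N$, and $\rho(y+u)=y$ when $u\perp T_yY$.
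\item[(W)] (Weierstrass approximation, see \cite{Nac} for the smooth case). A continuous function on a compact subset of an algebraic set is a uniform limit of polynomials. A smooth function on an open subset of a nonsingular algebraic set is a $\C^\infty$ limit of polynomials.
\item[(B)] (Bundles, \cite[Theorem 12.1.7]{BCR}). Every algebraic vector bundle over $Y$ is an algebraic direct summand of some product bundle $Y\times\R^m$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:key}
Let $Y_0\subset Y$ be open, and let $\sigma:Y\times\R^m\to Y$ and $\tau:Y_0\to\R^m$ be smooth maps such that, for all $y\in Y_0$,
$$\sigma(y,\tau(y))=y\quad\text{and}\quad D_y:=\partial\sigma(y,\tau(y))\text{ has image }T_yY.$$
Given $V\in\Omega(Y_0)$, there are $\varepsilon>0$ and a $\C^1$ neighborhood $\mathcal U$ of $\sigma$ in $\C^\infty(Y\times\R^m,Y)$ such that each $s\in\mathcal U$ admits a smooth map $\lambda:W(V,\varepsilon)\to\R^m$ with
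\begin{equation}\label{eq:solve}
s(y,\lambda(y,z))=z\quad\text{for all }(y,z)\in W(V,\varepsilon).
\end{equation}
For $s=\sigma$, one also has $\lambda(y,y)=\tau(y)$ for all $y\in V$.
\end{lemma}

\begin{proof}
The $n\times n$ matrix $G_y:=D_yD_y^*+Q_y$ is invertible for $y\in Y_0$, since
\begin{equation}\label{eq:gram}
\langle G_yw,w\rangle=|D_y^*w|^2+|Q_yw|^2
\end{equation}
vanishes only if $w$ is both normal and tangent to $Y$ at $y$. For a smooth map $s:Y\times\R^m\to Y$ and $(y,z)\in Y_0\times Y$, define $H=H_{s,y,z}:\R^n\to\R^n$ by
$$H(w):=w-G_y^{-1}\Bigl(s\bigl(y,\tau(y)+D_y^*w\bigr)+Q_zw-z\Bigr).$$
If $s=\sigma$ and $y=z$, then $H(0)=0$ and $H'(0)=I-G_y^{-1}G_y=0$. As $\overline V$ is compact, there is a constant $r>0$, with $r<\delta$ on $\overline V$, such that
\begin{equation}\label{eq:est}
|H(0)|<\frac r2\qquad\text{and}\qquad\|H'(w)\|<\frac12\quad\text{for }|w|\leq r
\end{equation}
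whenever $s=\sigma$ and $y=z\in\overline V$. For small $\varepsilon>0$, the compact set
$$C:=\{(y,z)\in Y\times\overline V:\ |y-z|\leq\varepsilon\}$$
lies in $Y_0\times Y$, and \eqref{eq:est} still holds for $s=\sigma$ and $(y,z)\in C$. These strict inequalities involve only the values of $s$ and $\partial s$ on a fixed compact set. Hence they hold for all $(y,z)\in C$ and all $s$ in a $\C^1$ neighborhood $\mathcal U$ of $\sigma$.

Fix $s\in\mathcal U$. For $(y,z)\in W(V,\varepsilon)$, the map $H$ is a contraction of the ball $|w|\leq r$ into its interior, so it has a unique fixed point $w(y,z)$ there. Since $I-H'$ is invertible on the ball, uniqueness and the implicit function theorem show that $w(y,z)$ is smooth in $(y,z)$. With $\lambda(y,z):=\tau(y)+D_y^*w(y,z)$, the fixed point equation reads
$$s(y,\lambda(y,z))=z-Q_zw(y,z).$$
The retraction $\rho$ fixes the left side, which lies in $Y$. It sends the right side to $z$, because $Q_zw(y,z)$ is a normal vector at $z$ of length less than $\delta(z)$. This proves \eqref{eq:solve}. Finally, if $s=\sigma$ and $y=z$, the fixed point is $0$.
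\end{proof}

\section{Target varieties with the AP}\label{sec:3}

We first apply Lemma \ref{lem:key} with $s=\sigma$.

\begin{lemma}\label{lem:lift}
If $Y$ is quasi-malleable and $V\in\Omega(Y)$, then \eqref{eq:solve} holds for some regular map $s:Y\times\R^m\to Y$, some $\varepsilon>0$ and some smooth map $\lambda$. If $Y$ is malleable, we can also arrange that
\begin{equation}\label{eq:normal}
s(y,0)=y\ \text{ for }y\in Y\qquad\text{and}\qquad\lambda(y,y)=0\ \text{ for }y\in V.
\end{equation}
\end{lemma}

\begin{proof}
Take a dominating quasi-spray on a bundle $E$, and a set $Y_0\in\Omega(Y)$ containing $\overline V$. By (B), we may write $Y\times\R^m=E\oplus E'$. Let $s$ be the projection onto $E$ followed by $s_{Y_0}$, write $\tau_{Y_0}(y)=(y,\tau(y))$, and apply Lemma \ref{lem:key} with $\sigma=s$. In the malleable case, use a dominating spray in place of $s_{Y_0}$ and take $\tau=0$.
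\end{proof}

\begin{theorem}\label{thm:suff}
Suppose that $Y$ is quasi-malleable.
\begin{enumerate}
\item[(i)] Let $X$ be any real algebraic variety, $K\subset X$ a compact set, and $f_0:X\to Y$ a regular map. Each continuous map $K\to Y$ homotopic to $f_0|_K$ is a uniform limit on $K$ of regular maps $X\to Y$.
\item[(ii)] $Y$ has the GAP.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $F_t:K\to Y$, $0\leq t\leq1$, be a homotopy with $F_0=f_0|_K$. Choose $V\in\Omega(Y)$ containing its image, and take $s$, $\varepsilon$, $\lambda$ from Lemma \ref{lem:lift}. If $g:X\to Y$ is regular and $|g-F_t|<\varepsilon$ on $K$, then
$$F_t=s(g,\eta)\ \text{ on }K,\qquad\text{where }\eta:=\lambda(g,F_t):K\to\R^m.$$
By (W), there are regular maps $q_j:X\to\R^m$ tending to $\eta$ uniformly on $K$. The regular maps $s(g,q_j):X\to Y$ then tend to $F_t$ uniformly on $K$.

Now choose $0=t_0<\dots<t_k=1$ with $|F_{t_i}-F_{t_{i-1}}|<\varepsilon/2$ on $K$. A regular map within $\varepsilon/2$ of $F_{t_{i-1}}$ is within $\varepsilon$ of $F_{t_i}$. Starting from $g=f_0$, we conclude by induction that every $F_{t_i}$, and in particular $F_1$, is a uniform limit of regular maps.

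(ii) Let $X$ be nonsingular, $U\subset X$ open, and $f:U\to Y$ a smooth map homotopic to the restriction of a regular map $f_0:X\to Y$. It is enough to approximate $f$ in the $\C^\infty$ topology on some neighborhood of a given compact set $K\subset U$. Restrict the homotopy to $K$ and keep the notation of (i). We obtain a regular map $g:X\to Y$ with $|g-f|<\varepsilon$ on $K$. The open set
$$U':=\{x\in U:\ (g(x),f(x))\in W(V,\varepsilon)\}$$
contains $K$, and $\eta:=\lambda(g,f)$ is smooth on $U'$. By (W), there are regular maps $q_j:X\to\R^m$ tending to $\eta$ in $\C^\infty(U',\R^m)$. Then $s(g,q_j)$ tends to $s(g,\eta)=f$ in $\C^\infty(U',Y)$.
\end{proof}

For the converse we need a smooth map $\sigma$ to perturb.

\begin{lemma}\label{lem:test}
Assume (c) or (d) of Theorem \ref{thm:AP}. Then there is a smooth map $\sigma:Y\times\R^n\to Y$ which is a $\C^1$ limit of regular maps and satisfies
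$$\sigma(y,0)=y\quad\text{and}\quad\partial\sigma(y,0)(\R^n)=T_yY\quad\text{for all }y\in Y.$$
Under (c) or (d) of Theorem \ref{thm:AIP}, the regular maps can be chosen to send every $(y,0)$ to $y$.
\end{lemma}

\begin{proof}
Using (T), define $\theta:Y\times\R^n\to Y$ by
$$\theta(y,v):=\rho\Bigl(y+\frac{\delta(y)v}{1+|v|^2}\Bigr).$$
Then $\theta(y,0)=y$, and $\partial\theta(y,0)$ restricts to multiplication by $\delta(y)$ on $T_yY$.

In case (c), put $\sigma(y,v):=\theta(y,P_yv)$. This is the regular map $(y,v)\mapsto(y,P_yv)\in TY$ followed by $\theta|_{TY}$, and $\partial\sigma(y,0)=\delta(y)P_y$.

In case (d), put $\varphi_i(y,t):=\theta(y,te_i)$, where $e_1,\dots,e_n$ is the standard basis of $\R^n$, and
$$\sigma(y,v):=\varphi_n(\cdots\varphi_2(\varphi_1(y,v_1),v_2)\cdots,v_n).$$
Since $\sigma(y,te_i)=\theta(y,te_i)$ for each $i$, we have $\partial\sigma(y,0)=\partial\theta(y,0)$.

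Composition is continuous in the $\C^1$ topology. Both assertions therefore follow on replacing $\theta|_{TY}$, or each $\varphi_i$, by the regular approximations that the hypothesis provides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AP}]
Theorem \ref{thm:suff} gives (e) $\Rightarrow$ (a), and (b) is a special case of (a). A map $f$ as in (c) or (d) is defined on an algebraic vector bundle over $Y$, and $(v,t)\mapsto f(tv)$ is a homotopy from the bundle projection to $f$. So (b) implies (c) and (d).

Assume (c) or (d), and take $\sigma$ from Lemma \ref{lem:test}. For each $V\in\Omega(Y)$, apply Lemma \ref{lem:key} with $Y_0=Y$ and $\tau=0$. The neighborhood $\mathcal U$ contains a regular map $s_V:Y\times\R^n\to Y$, so there is a smooth map $\lambda_V$ with
$$s_V(y,\lambda_V(y,z))=z\quad\text{on }W(V,\varepsilon).$$
Put $\tau_V(y):=(y,\lambda_V(y,y))$ for $y\in V$. Setting $z=y$ gives $s_V(\tau_V(y))=y$. Differentiating in $z$ at $z=y$ shows that $\partial s_V(\tau_V(y))$ maps onto $T_yY$. Thus the pairs $(s_V,\tau_V)$ form a dominating quasi-spray on $Y\times\R^n$, which is (e).
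\end{proof}

\section{Target varieties with the AIP}\label{sec:4}

Interpolation calls for a relative form of (W); compare \cite[Propositions 4.1 and 4.4]{BaK}.

\begin{lemma}\label{lem:rel}
Let $A$ be a Zariski closed subset of a real algebraic variety $X$, and let $\mathcal I$ be the ideal of regular functions on $X$ that vanish on $A$.
\begin{enumerate}
\item[(i)] If $K\subset X$ is compact, each continuous function $\eta$ on $K$ that vanishes on $K\cap A$ is a uniform limit of elements of $\mathcal I$.
\item[(ii)] If $X$ and $A$ are nonsingular and $U\subset X$ is open, each smooth function $\eta$ on $U$ that vanishes on $U\cap A$ is a $\C^\infty$ limit of elements of $\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_l$ generate $\mathcal I$, and put $h:=h_1^2+\dots+h_l^2$.

(i) As $c\to0^+$, the functions $h\eta/(h+c)$ tend to $\eta$ uniformly on $K$. Indeed, the error $c|\eta|/(h+c)$ is at most $|\eta|$, hence small near $K\cap A$, and it tends to $0$ uniformly outside any neighborhood of $K\cap A$. Now apply (W) to $\eta/(h+c)$ and multiply by $h$.

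(ii) Near a point of $A$, by nonsingularity, some of the $h_i$ form part of a coordinate system on $X$ and have $A$ as their common zero set. Near a point outside $A$, some $h_i$ has no zeros. So $\eta$ is locally of the form $\sum a_ih_i$ with $a_i$ smooth, by Taylor's formula in the first case and by division in the second. A partition of unity gives such an expression on all of $U$. Now apply (W) to each $a_i$.
\end{proof}

\begin{theorem}\label{thm:suffrel}
Suppose that $Y$ is malleable.
\begin{enumerate}
\item[(i)] If the homotopy in Theorem \ref{thm:suff}(i) is relative to $K\cap A$, where $A\subset X$ is Zariski closed, then the approximating maps can be chosen to agree with $f_0$ on $A$.
\item[(ii)] $Y$ has the GAIP.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the proof of Theorem \ref{thm:suff} with $s$ and $\lambda$ satisfying \eqref{eq:normal}. It starts from $g=f_0$, and each step replaces $g$ by some $s(g,q_j)$. We check that each step can preserve the condition $g|_A=f_0|_A$. The map being approximated, $F_t$ or $f$, equals $f_0=g$ at the points of $A$ in its domain. Hence $\eta$ vanishes on $K\cap A$, or on $U'\cap A$ in the smooth step. By Lemma \ref{lem:rel}, we may take $q_j|_A=0$. Then $s(g,q_j)=s(g,0)=g=f_0$ on $A$.
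\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AIP}]
Theorem \ref{thm:suffrel} gives (e) $\Rightarrow$ (a), and (b) is a special case of (a). The homotopy $(v,t)\mapsto f(tv)$ is relative to the zero section, which is a nonsingular Zariski closed subvariety of the bundle. So (b) implies (c) and (d).

Assume (c) or (d). Let $\mathcal S$ be the set of regular maps $s:Y\times\R^m\to Y$, with $m$ arbitrary, that send every $(y,0)$ to $y$. For $s\in\mathcal S$, let $B(s)$ be the set of points $y$ at which $D_y:=\partial s(y,0)$ does not map onto $T_yY$. By \eqref{eq:gram}, this is the zero set of the regular function $\det(D_yD_y^*+Q_y)$. As the Zariski topology is Noetherian, we can choose $s\in\mathcal S$ with $B(s)$ minimal.

Suppose that $b\in B(s)$. Surjectivity of a linear map into $T_bY$ is an open condition, so Lemma \ref{lem:test} gives $\tilde s\in\mathcal S$ with $b\notin B(\tilde s)$. The map
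$$\hat s(y,v,u):=\tilde s(s(y,v),u)$$
belongs to $\mathcal S$, and its derivative in $(v,u)$ at the origin is $(v,u)\mapsto\partial s(y,0)v+\partial\tilde s(y,0)u$. Therefore $B(\hat s)\subset B(s)\cap B(\tilde s)\subsetneq B(s)$, contrary to minimality. So $B(s)$ is empty, $s$ is a dominating spray, and (e) holds.
\end{proof}

\end{document}
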